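\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vr}{\varrho}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Lip}{{\rm Lip}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Exact conditions and best rates for transport distances\\ along the renewal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fournier and Perthame gave sufficient conditions under which the renewal equation does not expand the transport distance with cost $\min(a,|x-y|)$. For merely continuous coefficients, we find the necessary and sufficient condition and the best exponential rate. We then characterize the coefficients for which some continuous cost is non-expanding. For the age-structured equation such a cost always exists. We compute the best rate over all bounded costs that dominate the truncated one, and show that it can be smaller than the true rate of convergence. For growth-fragmentation, continuity of the rate is not enough, and the threshold is the Dini condition.
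\end{abstract}

\section*{Introduction}

The renewal equation describes individuals whose state, for instance an age or a membrane potential, moves with a velocity $g$ and is reset at a rate $d$ according to a law $b$, see \cite{Pe}. Fournier and Perthame \cite[Theorem 1]{FP} showed that it does not expand the transport distance built on
\[
\vr_a(x,y)=\min(a,|x-y|),
\]
under assumptions which amount to $g'\le0$ and $a|d'|\le d$. These exclude increasing velocities, refractory periods and rough rates, and the result gives no rate of decay.

This paper determines what holds without these assumptions. For the cost $\vr_a$, non-expansion is equivalent to the single inequality
\[
g'(x)+|d'(x)|\int\vr_a(x,z)\,b({\rm d}z)\le d(x).
\]
When it fails, another cost may work. We decide exactly when one exists, and we identify the best rate that a change of cost can give.

The state space is $\R_+=[0,\infty)$ and we write $u(\vp)=\int\vp\dd u$. By a \emph{cost} we mean a continuous symmetric function $\vr:\R_+^2\to\R_+$ which vanishes exactly on the diagonal. Continuity rules out the total variation distance, which no Markov evolution expands. For $u^1,u^2\in\cP(\R_+)$, $\cT_\vr(u^1,u^2)$ is the infimum of $\iint\vr\dd v$ over the couplings $v$ of $u^1$ and $u^2$. Given $\lambda\ge0$, we call $\vr$ \emph{$\lambda$-contracting} if any two initial data in $\cP(\R_+)$ admit a pair of solutions with
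\[
\cT_\vr(u^1_t,u^2_t)\le e^{-\lambda t}\,\cT_\vr(u^1_0,u^2_0)\qquad\text{for all }t\ge0 .
\]
For $\lambda=0$ we say \emph{non-expanding}. This is the property proved in \cite{FP}.

Let us recall the closest results. Dou, Perthame, Qi, Salort and Zhou \cite[Theorem 7.1]{DPQSZ} obtained exponential contraction by the method of \cite{FP} for multi-time renewal equations, under a smallness condition on a Lipschitz norm of the rate. Cloez \cite[Theorem 1.2]{Cl} found the best rate for the cost $|x-y|$, for smooth and stochastically monotone processes. His formula is the analogue of our local condition in that case; renewal processes with an increasing rate are not monotone. Monmarch\'e \cite{Mo} has a related sufficient condition in $H^1$. Convergence in total variation follows from Doeblin's method \cite{Ga}.

We use the coupling of \cite{FP}, realized with one Poisson measure as in Lindvall \cite{Li}. The principle that contraction can be read on the generator of a coupling comes from the theory of optimal Markovian couplings and coarse curvature \cite{Ch,Ol,ACJ}. Our adapted distances are suprema along trajectories, as in converse Lyapunov theorems. Burdzy and Kendall \cite{BK} showed, for other processes, that Markovian couplings may miss the spectral gap.

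Section \ref{s1} treats the cost $\vr_a$ and Section \ref{s2} arbitrary costs. The best rate is identified in Section \ref{s3} and computed for age structure in Section \ref{s4}. Section \ref{s5} concerns growth-fragmentation, and the appendix proves uniqueness. The other models of \cite{FP} are not considered.

\section{The renewal equation}\label{s1}

We consider
\begin{equation}\label{ren}
\partial_tu_t+\partial_x(g\,u_t)+d\,u_t=N(t)\,b,\qquad N(t)=u_t(d),\qquad t\ge0,\ x\ge0,
\end{equation}
and we only assume that
\begin{equation}\label{A}
g,d\in C(\R_+),\qquad g(0)\ge0,\qquad d\ge0,\qquad b\in\cP(\R_+).
\end{equation}
As in \cite{FP}, a solution is a measurable family $(u_t)_{t\ge0}\subset\cP(\R_+)$ such that $N$ is locally integrable and, for all $\vp\in C^1_c(\R_+)$ and $t\geq0$,
\begin{equation}\label{weak}
u_t(\vp)=u_0(\vp)+\int_0^tu_s(L\vp)\dd s,\qquad L\vp=g\vp'+d\,\big(b(\vp)-\vp\big).
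\end{equation}
For $a>0$ we set $B(x)=\int\vr_a(x,z)\,b({\rm d}z)$ and $U=\{x>0:B(x)>0\}$. The set $U$ is $(0,\infty)$, with one point removed if $b$ is a Dirac mass at that point.

\begin{theorem}\label{t1}
Assume \eqref{A}, and let $a>0$ and $\lambda\ge0$. The cost $\vr_a$ is $\lambda$-contracting if and only if
\begin{gather}
d\in BV_{\rm loc}(U)\quad\text{and}\quad g'+B\,|d'|\le d-\lambda\quad\text{in }\mathcal D'(U),\label{loc}\\
a\lambda\le\big(a-B(y)\big)\,d(x)+B(y)\,d(y)\quad\text{whenever }|x-y|\ge a.\label{far}
\end{gather}
In that case each initial datum has exactly one solution.
\end{theorem}

Since $0\le B\le a$, condition \eqref{far} is automatic for $\lambda\le\inf d$. Thus non-expansion is equivalent to \eqref{loc} with $\lambda=0$, and this follows from the assumptions of \cite{FP}. For $C^1$ coefficients the best rate is
\[
\min\Big\{\inf_{x\ge0}\big(d-g'-B|d'|\big)(x),\ \inf_{|x-y|\ge a}\Big(d(x)-\frac{B(y)}a\big(d(x)-d(y)\big)\Big)\Big\},
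\]
provided this number is non-negative.

For example, if $g(x)=\gamma x$ and $d\geq\gamma\ge0$ is constant, the best rate is $d-\gamma$. If $g\equiv1$, $b=\delta_0$ and $d(x)=\alpha+x^p$ with $\alpha\ge0$ and $0<p\le1$, it is $\alpha$ for every $a$. With the same $g$ and $b$, no $\vr_a$ is non-expanding for $d(x)=x^2$ or $d(x)=(x-1)_+$.

\medskip
We first describe the coupling. Suppose that
\begin{equation}\label{W1}
\text{for each $R$ there is $C_R$ such that }\ g(y)-g(x)\le C_R(y-x)\ \text{ for }0\le x\le y\le R.
\end{equation}
By the Peano theorem and the Gronwall lemma, $\dot x=g(x)$ has a unique forward flow $\Phi_tx\in\R_+$, defined up to an explosion time $\zeta(x)\in(0,\infty]$. It is monotone in $t$, and continuous on the relatively open set $\{t<\zeta(x)\}$. We put $q_x(t)=\exp(-\int_0^td(\Phi_sx)\dd s)$ and we also suppose that
\begin{equation}\label{W2}
q_x(t)\to0\ \text{ as }t\to\zeta(x),\quad\text{whenever }\zeta(x)<\infty.
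\end{equation}
Both conditions hold if $g$ is non-increasing or Lipschitz.

Let $\Pi$ be a Poisson measure on $(0,\infty)^2\times\R_+$ with intensity ${\rm d}t\dd\xi\,b({\rm d}z)$. The process $X^x$ starts from $x$, follows $\Phi$, and jumps to $z$ at each atom $(t,\xi,z)$ with $\xi\le d(X^x_{t-})$. Its first jump time $T_x$ satisfies $\PP(T_x>t)=q_x(t)$, so by \eqref{W2} it precedes any explosion. The later waiting times are positive, independent and identically distributed. Hence the mean number of jumps in $[0,t]$ is bounded uniformly in $x$.

By Lemma \ref{uniq}, the unique solution of \eqref{ren} is $u_t(\vp)=u_0(P_t\vp)$, where $P_t\vp(x)=\E\vp(X^x_t)$. The pair $(X^x,X^y)$, built with the same $\Pi$, is a strong Markov process. We denote by $\tau_1<\tau_2<\dots$ its jump times, and by $\tau$ the first time at which both components jump. They coincide from $\tau$ on.

For a cost $\vr$, let $\Lip(\vr)$ be the set of functions with $\vp(x)-\vp(y)\le\vr(x,y)$ for all $x,y$, and
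\[
D\vr(x,y)=\limsup_{h\downarrow0}\frac{\vr(\Phi_hx,\Phi_hy)-\vr(x,y)}h .
\]
The next lemma says that the coupling loses nothing when the cost is a distance.

\begin{lemma}\label{key}
Assume \eqref{A}, \eqref{W1} and \eqref{W2}. Let $\vr$ be a bounded continuous distance, $B_\vr(y)=\int\vr(y,z)\,b({\rm d}z)$ and $\lambda\ge0$. The following are equivalent:
\begin{itemize}
\item[(a)] $\vr$ is $\lambda$-contracting;
\item[(b)] $e^{\lambda t}P_t$ maps $\Lip(\vr)$ into itself for all $t\ge0$;
\item[(c)] $D\vr(x,y)+(d(x)-d(y))B_\vr(y)\le(d(x)-\lambda)\,\vr(x,y)$ for all $x,y$;
\item[(d)] $Z_t=e^{\lambda t}\vr(X^x_t,X^y_t)$ is a supermartingale for all $x,y$.
\end{itemize}
The implication (a)$\Rightarrow$(b) holds for every bounded cost.
\end{lemma}

\begin{proof}
For $\vp\in\Lip(\vr)$ we have $u^1(\vp)-u^2(\vp)\le\cT_\vr(u^1,u^2)$. Applying (a) to $\delta_x$ and $\delta_y$ thus gives (b).

Assume (b). As $h\to0$, $X^x$ jumps before time $h$ with probability $hd(x)+o(h)$, and the conditional law of $X^x_h$ on this event tends weakly to $b$. The function $\vp_h=\vr(\cdot,\Phi_hy)$ belongs to $\Lip(\vr)$ and tends uniformly to $\vr(\cdot,y)$. Therefore
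\[
e^{-\lambda h}\vr(x,y)\ge P_h\vp_h(x)-P_h\vp_h(y)=(1-hd(x))\,\vr(\Phi_hx,\Phi_hy)+h\,(d(x)-d(y))B_\vr(y)+o(h),
\]
which gives (c).

Assume (c), and set
\[
\bar d(x,y)=\max(d(x),d(y)),\qquad J(x,y)=(d(x)-d(y))_+B_\vr(y)+(d(y)-d(x))_+B_\vr(x).
\]
Ordering the two points so that $d(x)\ge d(y)$, we get $D\vr+J\le(\bar d-\lambda)\vr$. Write $p_s=(\Phi_sx,\Phi_sy)$ and $E_s=\exp(\lambda s-\int_0^s\bar d(p_r)\dd r)$. For $t<\zeta(x)\wedge\zeta(y)$,
\[
\E Z_{t\wedge\tau_1}=E_t\,\vr(p_t)+\int_0^tE_s\,J(p_s)\dd s .
\]
This continuous function of $t$ has a non-positive upper right derivative, so $\E Z_{t\wedge\tau_1}\le\vr(x,y)$. The bound extends to all $t$, because $\tau_1$ precedes any explosion. The strong Markov property then gives $\E Z_{t\wedge\tau_{n+1}}\le\E Z_{t\wedge\tau_n}$ for all $n$. Since $\tau_n\to\infty$, we obtain $\E Z_t\le\vr(x,y)$, and (d) follows by the Markov property.

Finally, integrating $\E Z_t\le\vr(x,y)$ against a coupling of the initial data gives (a).
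\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Both directions go through the following inequality, where $\e={\rm sgn}(x-y)$:
\begin{equation}\label{near}
\e\,(g(x)-g(y))+(d(x)-d(y))B(y)\le(d(x)-\lambda)\,|x-y|\qquad\text{for }0<|x-y|<a.
\end{equation}

\emph{Necessity.} Uniqueness is not yet known, so we argue from \eqref{weak}. Let $u$ be any solution starting from $\delta_x$. Then $u_t\to\delta_x$ weakly as $t\to0$, so $n(t)=t^{-1}\int_0^tN$ satisfies $\liminf_{t\to0} n(t)\ge d(x)$. Take $\chi\in C^1_c(\R_+)$ with $0\le\chi\le1$ and $\chi=1$ near $x$. Then
\[
0\ge u_t(\chi)-1=-t\,d(x)+t\,b(\chi)\,n(t)+o(t).
\]
As $b(\chi)$ can be arbitrarily close to $1$, we get $n(t)\to d(x)$. Hence $u_t(\vp)=\vp(x)+tL\vp(x)+o(t)$ for every $C^1$ function $\vp$ which is constant near infinity. If moreover $\vp\in\Lip(\vr_a)$ and $\vp(x)-\vp(y)=\vr_a(x,y)$, contraction from $\delta_x$ and $\delta_y$ yields
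\begin{equation}\label{test}
L\vp(x)-L\vp(y)\le-\lambda\,\vr_a(x,y).
\end{equation}

We take for $\vp$ the convolution, with an even mollifier supported in $[-\eta,\eta]$, of
\[
z\mapsto\min(a,|z-y+2\e\eta|)\ \text{ if }0<|x-y|<a,\qquad z\mapsto\min\big(a,(|z-y|-\eta)_+\big)\ \text{ if }|x-y|>a .
\]
For small $\eta$ it has the required properties. We have $\vp'(x)=\vp'(y)=\e$ in the first case, and $\vp'(x)=\vp'(y)=0$ in the second. As $\eta\to0$, $\vp$ tends uniformly to $\vr_a(\cdot,y)$. So \eqref{test} gives \eqref{near} and \eqref{far}, the case $|x-y|=a$ following by continuity.

Now let $(z_i)$ be a subdivision of $[\alpha,\beta]\subset U$ with mesh less than $a$. On each cell $I_i=[z_i,z_{i+1}]$ we apply \eqref{near}, taking for $x$ the endpoint where $d$ is larger. Summing, we find
\[
g(\beta)-g(\alpha)+\sum_i|d(z_{i+1})-d(z_i)|\min_{I_i}B\le\sum_i\big(\max_{I_i}d-\lambda\big)(z_{i+1}-z_i).
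\]
Since $\min_{[\alpha,\beta]}B>0$, $d$ has bounded variation on $[\alpha,\beta]$. Letting the mesh go to $0$ gives $g(\beta)-g(\alpha)+\int_\alpha^\beta B|d'|\le\int_\alpha^\beta(d-\lambda)$, which is \eqref{loc}.

\emph{Sufficiency.} By \eqref{loc}, the continuous function $g(z)-\int_0^zd$ is non-increasing on each component of $U$, hence on $\R_+$. This gives \eqref{W1}. If $\zeta(x)<\infty$, then $g$ is positive and unbounded on $[x,\infty)$, where it is at most $G(z)=g(x)+\int_x^zd$. Thus
\[
\int_0^{\zeta(x)}d(\Phi_tx)\dd t=\int_x^\infty\frac dg\ge\int_x^\infty\frac{G'}G=\infty,
\]
which is \eqref{W2}. So Lemmas \ref{key} and \ref{uniq} apply.

Let $0<|x-y|<a$. On the segment with endpoints $x$ and $y$ we define
\[
\psi(z)=B(y)-|z-y|,\qquad H(z)=g(z)+\e\,d(z)\psi(z)+\lambda z .
\]
The triangle inequality gives $|\psi(z)|\le\int|\vr_a(y,w)-\vr_a(y,z)|\,b({\rm d}w)\le B(z)$. Since $\psi'=-\e$, we have on the part of the open segment contained in $U$
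\[
H'=g'+\e\psi\,d'-d+\lambda\le0 .
\]
Being continuous, $H$ is non-increasing on the whole segment. The inequality $\e(H(x)-H(y))\le0$ is exactly \eqref{near}.

Finally, $D\vr_a(x,y)=\e(g(x)-g(y))$ if $0<|x-y|<a$, and $D\vr_a(x,y)\le0$ otherwise. Hence \eqref{near} and \eqref{far} give condition (c) of Lemma \ref{key}.
\end{proof}

\section{The renewal equation with an arbitrary rate}\label{s2}

We now let the cost depend on the coefficients. We call \emph{trap} a point $z$ with $g(z)=d(z)=0$, so that $\delta_z$ is a steady state. A trap is \emph{stable} if, as $y\to z$,
\[
\sup_{t<\zeta(y)}\big(|\Phi_ty-z|+1-q_y(t)\big)\to0\ \text{ when }b\ne\delta_z,\qquad
\sup_{t<\zeta(y)}q_y(t)\,\vr_1(\Phi_ty,z)\to0\ \text{ when }b=\delta_z .
\]

\begin{theorem}\label{t2}
Assume \eqref{A}, \eqref{W1} and \eqref{W2}. There is a non-expanding cost if and only if every trap is stable. It can then be chosen as a bounded distance which defines the usual topology of $\R_+$.

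If $g$ is non-increasing, a trap $z$ is stable if and only if $b=\delta_z$ or $d/|g|$ is integrable near $z$, with the convention $0/0=0$.
\end{theorem}

In particular, when $g$ and $d$ have no common zero, no regularity of $d$ beyond continuity is needed. On the other hand, for $b=\delta_0$, $g(x)=(1-x)^3$ and $d(x)=|1-x|^p$ with $p>0$, a non-expanding cost exists exactly when $p>2$.

\begin{proof}
Let $\vr$ be non-expanding, let $z$ be a trap, and set $V=\min(1,\vr(\cdot,z))$. Comparing the solutions starting from $\delta_y$ and $\delta_z$ gives $P_tV\le V$. So $V(X^y_t)$ is a supermartingale. Stopping it at $t\wedge T_y$, we get
\[
q_y(t)\,V(\Phi_ty)+(1-q_y(t))\,b(V)\le V(y).
\]
For $\delta>0$ let $v_\delta=\min_{|w-z|=\delta}V(w)>0$. If $|y-z|<\delta\le|\Phi_ty-z|$, the inequality at the time when the distance equals $\delta$ shows that $q_y(t)\le V(y)/v_\delta$. Since $V(y)\to0$ as $y\to z$, this proves stability when $b=\delta_z$. When $b\ne\delta_z$, we have $b(V)>0$ and $1-q_y(t)\le V(y)/b(V)$. For $y$ close to $z$ the two bounds are incompatible, so $|\Phi_ty-z|<\delta$ for all $t$. Again $z$ is stable.

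For the converse we begin with a general estimate. Fix $x$ and $S<\zeta(x)$. As $y\to x$, $\Phi_ty\to\Phi_tx$ uniformly on $[0,S]$. The probability that $\Pi$ has an atom with $t\le S$ and $\xi$ between $d(\Phi_tx)$ and $d(\Phi_ty)$ is at most $\int_0^S|d(\Phi_tx)-d(\Phi_ty)|\dd t$, which tends to $0$. If there is no such atom, either neither process jumps in $[0,S]$, or their first jump is common. Hence, for any continuous distance $\sigma\le1$,
\begin{equation}\label{cont}
\begin{gathered}
\lim_{y\to x}\E\sup_{t\le S}\sigma(X^x_t,X^y_t)=0,\qquad
\limsup_{y\to x}\E\sup_{t\ge0}\sigma(X^x_t,X^y_t)\le q_x(S),\\
\limsup_{y\to x}\PP(T_x\ne T_y)\le q_x(S).
\end{gathered}
\end{equation}

Assume that every trap is stable, and set
\[
\sigma(x,y)=|e^{-x}-e^{-y}|,\qquad\vr(x,y)=\E\sup_{t\ge0}\sigma(X^x_t,X^y_t).
\]
All the processes are built on the same $\Pi$, so $\vr$ is a distance, and $\sigma\le\vr\le1$. By the Markov property,
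\[
\E\vr(X^x_t,X^y_t)=\E\sup_{s\ge t}\sigma(X^x_s,X^y_s)\le\vr(x,y),
\]
which gives non-expansion. It remains to show that $\vr(x,y)\to0$ as $y\to x$.

If $\int_0^{\zeta(x)}d(\Phi_tx)\dd t=\infty$, this follows from \eqref{cont}. Otherwise $\zeta(x)=\infty$, and there are two cases. If $g(x)=0$, then $x$ is a trap, and stability implies that $\sup_t|X^y_t-x|\to0$ in probability. If $g(x)\ne0$, there are fixed $x_0$ and $s$ such that $x=\Phi_sx_0$ and $y=\Phi_{s'}x_0$, with $s'\to s$ as $y\to x$. The argument leading to \eqref{cont} gives
\[
\vr(x,y)\le\sup_{t\ge0}\sigma(\Phi_{t+s}x_0,\Phi_{t+s'}x_0)+\int_0^\infty|d(\Phi_{t+s}x_0)-d(\Phi_{t+s'}x_0)|\dd t .
\]
The first term tends to $0$ because $t\mapsto\exp(-\Phi_tx_0)$ is continuous, bounded and monotone, hence uniformly continuous. The second tends to $0$ by continuity of translations in $L^1$.

Finally, let $g$ be non-increasing and let $z$ be a trap. Then $|\Phi_ty-z|\le|y-z|$, which settles the case $b=\delta_z$. For $b\ne\delta_z$, stability means that $\int_0^\infty d(\Phi_ty)\dd t\to0$ as $y\to z$. On a side of $z$ where $g$ has no zero, this integral equals $|\int_z^yd/|g||$. On a side where $g$ vanishes near $z$, it is $0$ if $d(y)=0$ and infinite otherwise. In both cases we find the stated condition.
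\end{proof}

\section{The best exponential rate}\label{s3}

To compare rates, the cost must be normalized. We call it \emph{admissible} if it is bounded and satisfies $\vr\ge c\,\vr_1$ for some $c>0$. Every $\vr_a$ is admissible. We define
\[
R_\lambda(x,y)=\E\sup_{t\ge0}e^{\lambda t}\vr_1(X^x_t,X^y_t),\qquad
\lambda^*=\sup\{\lambda\ge0:R_\lambda\text{ is bounded}\},\qquad M=\sup_{x\ge0}\E T_x .
\]

\begin{theorem}\label{t3}
Assume \eqref{A}, \eqref{W1} and \eqref{W2}.
\begin{itemize}
\item[(i)] For $0\le\lambda<\lambda^*$, $R_\lambda$ is an admissible $\lambda$-contracting distance.
\item[(ii)] For $\lambda>\lambda^*$, no admissible cost is $\lambda$-contracting.
\item[(iii)] We have $\lambda^*\ge\inf d$, and $\lambda^*>0$ as soon as $M<\infty$.
\end{itemize}
\end{theorem}

Thus a bounded mean waiting time is enough for strict contraction. This covers $g\equiv1$ with $d(x)=x^2$ or $d(x)=(x-1)_+$.

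\begin{proof}
(i) As in the previous section, $R_\lambda$ is a distance with $R_\lambda\ge\vr_1$, and the Markov property gives $e^{\lambda t}\E R_\lambda(X^x_t,X^y_t)\le R_\lambda(x,y)$. For $\lambda<\lambda'<\lambda^*$ and $S>0$,
\[
R_\lambda(x,y)\le e^{\lambda S}\,\E\sup_{t\le S}\vr_1(X^x_t,X^y_t)+e^{-(\lambda'-\lambda)S}\,\|R_{\lambda'}\|_\infty .
\]
The first term tends to $0$ as $y\to x$. This is the first estimate in \eqref{cont} if $\zeta(x)=\infty$, and follows from the second one and \eqref{W2} otherwise. As $S$ is arbitrary, $R_\lambda$ is continuous.

(ii) Let $\vr$ be admissible and $\lambda$-contracting, and put $\bar\vr(x,y)=\sup_{\vp\in\Lip(\vr)}(\vp(x)-\vp(y))$. This is a distance with $c\vr_1\le\bar\vr\le\vr$, so it is bounded and continuous. Moreover $\Lip(\bar\vr)=\Lip(\vr)$. By Lemma \ref{key}, $Z_t=e^{\lambda t}\bar\vr(X^x_t,X^y_t)$ is a supermartingale, whence $\PP(\sup_tZ_t\ge r)\le\|\vr\|_\infty/r$. For $0<\theta<1$ we have $\vr_1\le\vr_1^\theta$, and therefore
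\[
R_{\theta\lambda}(x,y)\le c^{-\theta}\,\E\sup_tZ_t^\theta\le\frac{(\|\vr\|_\infty/c)^\theta}{1-\theta}.
\]
So $\theta\lambda\le\lambda^*$ for all $\theta<1$.

(iii) We use the bound $R_\lambda\le\E e^{\lambda\tau}$. Every atom with $\xi\le\inf d$ produces a common jump, so $\lambda^*\ge\inf d$.

Assume $M<\infty$. By the Markov property, it is enough to find a time before which a common jump occurs with probability bounded below, uniformly in $(x,y)$. We have $\PP(T_x>8M)\le1/8$. Choose $R$ such that the process with initial law $b$ stays in $[0,R]$ during $[0,8M]$ with probability at least $7/8$. Then $(X^x_{8M},X^y_{8M})\in[0,R]^2$ with probability at least $1/2$. By compactness, it suffices to obtain the lower bound in a neighborhood of each given $(x,y)$.

Each set $I_w=\{s\in(0,\zeta(w)):d(\Phi_sw)>0\}$ is open and non-empty. Fix $z_0$ in the support of $b$. The finite sums of elements of $I_{z_0}$ cover a half-line. So there are finite sequences $(s_i)$ and $(t_j)$, with $s_1\in I_x$, $t_1\in I_y$ and increments in $I_{z_0}$, which end at the same time $S$. Stopping them at their first common term, we may assume that they have no other one. Consider the two paths which start from $x$ and $y$, follow $\Phi$, and are reset to $z_0$ at the times $s_i$ and $t_j$ respectively. Let $A-1$ bound $d$ along both paths on $[0,S]$.

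Consider the following event. For each $s\in\{s_i\}\cup\{t_j\}$, $\Pi$ has exactly one atom with $|t-s|<\eta$, $\xi<\eta$ and $|z-z_0|<\eta$, and it has no other atom with $t\le S+1$ and $\xi\le A$. This event has positive probability. Let $\eta$ be small, and start within $\eta$ of $x$ and $y$. By continuity of $\Phi$ and $d$, and by induction on the atoms, the following holds on this event up to time $\tau$. Each process has a rate below $A$, so it can only jump at the listed atoms. It has a rate above $\eta$ at the atoms of its own sequence, so it jumps there. If it jumps at an atom of the other sequence, that jump is common. The last atom belongs to both sequences, so $\tau\le S+1$.
\end{proof}

\section{Age structure}\label{s4}

We now take $g\equiv1$ and $b=\delta_0$. Then $\lambda^*$ is given by a spectral problem in one variable. By superadditivity, the limit
\[
\lambda_\infty=\lim_{t\to\infty}\frac1t\,\inf_{x\ge0}\int_x^{x+t}d(s)\dd s\in[0,\infty]
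\]
exists. For $0\le\lambda<\lambda_\infty$ the constant $C_\lambda=\sup_x\E e^{\lambda T_x}$ is finite. For such $\lambda$ we define, on bounded Borel functions,
\[
K_\lambda F(z)=\int_0^\infty e^{\lambda s-\int_0^s\max(d(r),d(z+r))\dd r}\Big[\big(d(z+s)-d(s)\big)_+F(s)+\big(d(s)-d(z+s)\big)_+F(z+s)\Big]\dd s .
\]
We denote by $r(K_\lambda)$ its spectral radius for the uniform norm.

\begin{theorem}\label{t4}
Let $g\equiv1$, $b=\delta_0$, and let $d\ge0$ be continuous. Then $\lambda^*>0$ if and only if $\lambda_\infty>0$, and in that case
\[
\lambda^*=\sup\{\lambda\in(0,\lambda_\infty):\ r(K_\lambda)<1\}.
\]
For $d(x)=x/(1+x)$ we have $\lambda^*<1$, although any two solutions satisfy $\|u^1_t-u^2_t\|_{TV}\le(2+3t)e^{-t}$.
\end{theorem}

So admissible costs do not always reach the true rate of convergence, even for a smooth increasing $d$.

\begin{proof}
Since $X^0_t\le t$, we have $R_\lambda(x,0)\ge e^{\lambda t}q_x(t)$ for $x\ge1$. Also $q_x(t+1)\le q_{x+1}(t)$ for all $x$. Hence $\lambda^*\le\lambda_\infty$. If $\lambda_\infty>0$, then $M<\infty$ and $\lambda^*>0$ by Theorem \ref{t3}. We assume this from now on.

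After each jump, one of the two components is at $0$. Starting from $(0,z)$, with $\tau_0=0$, the strong Markov property gives
\[
K_\lambda^nF(z)=\E\Big[e^{\lambda\tau_n}F\big(|X^0_{\tau_n}-X^z_{\tau_n}|\big)\,\mathbf 1_{\tau_n<\tau}\Big].
\]
In particular $K_\lambda1\le C_\lambda$.

Suppose that $r(K_\lambda)<1$. From $e^{\lambda\tau}\le\sum_{n\geq0}e^{\lambda\tau_{n+1}}\mathbf 1_{\tau_n<\tau}$ we get $\E e^{\lambda\tau}\le C_\lambda\sum_n\|K_\lambda^n1\|_\infty<\infty$. For an arbitrary starting pair, waiting for the first jump adds a factor $C_\lambda$. So $R_\lambda$ is bounded and $\lambda\le\lambda^*$.

Conversely, let $0<\lambda<\lambda'<\lambda^*$ and $F_0(z)=\min(1,z)$. We have $K_{\lambda'}^nF_0\le\|R_{\lambda'}\|_\infty$ for all $n$. By \eqref{cont},
\[
K_{\lambda'}1(z)\le\E\big[e^{\lambda'T_0}\mathbf 1_{T_0\ne T_z}\big]\to0\qquad\text{as }z\to0 .
\]
So $K_{\lambda'}1\le\frac12+CF_0$ for some $C$, and $K_{\lambda'}^{n+1}1\le\frac12K_{\lambda'}^n1+C\|R_{\lambda'}\|_\infty$. Hence $\|K_{\lambda'}^n1\|_\infty$ is bounded in $n$. For any $S>0$,
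\[
K_\lambda^n1\le e^{-(\lambda'-\lambda)S}K_{\lambda'}^n1+e^{\lambda S}\,\PP(\tau_n\le S).
\]
The bound on the mean number of jumps gives $\PP(\tau_n\le S)\le C(S)/n$. Therefore $\|K_\lambda^n1\|_\infty\to0$. As $K_\lambda$ is positive, this means that $r(K_\lambda)<1$.

Now let $d(x)=x/(1+x)$. Then $q_x(t)=e^{-t}(1+x+t)/(1+x)$ and $\lambda_\infty=1$. The operator has rank one:
\[
K_\lambda F(z)=\frac z{1+z}\int_0^\infty\frac{e^{(\lambda-1)s}}{1+s}F(s)\dd s,\qquad r(K_\lambda)=\int_0^\infty\frac{s\,e^{(\lambda-1)s}}{(1+s)^2}\dd s .
\]
The last integral increases to infinity as $\lambda\to1$. So $\lambda^*$ is the root of $r(K_\lambda)=1$, and $\lambda^*<1$. Numerically, $\lambda^*\approx0.86$.

On the other hand $Ld=1-2d$, and by truncation $d$ is an allowed test function. Thus $N'=1-2N$ and $|N^1(t)-N^2(t)|\le e^{-2t}$. A solution is the sum of the density $N(t-x)(1+x)e^{-x}\mathbf 1_{x<t}$ and of the part that has not jumped, whose mass is at most $(1+t)e^{-t}$. Hence
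\[
\|u^1_t-u^2_t\|_{TV}\le e^{-2t}\int_0^t(1+x)e^x\dd x+2(1+t)e^{-t}=(2+3t)e^{-t}.\qedhere
\]
\end{proof}

\section{Growth-fragmentation}\label{s5}

We finally ask whether the regularity of $d$ can also be dropped for the growth-fragmentation equation of \cite[Section 5]{FP}. Its weak form is \eqref{weak} with
\[
L\vp(x)=g(x)\vp'(x)+d(x)\int_0^1\big(\vp(rx)-\vp(x)\big)\beta({\rm d}r),
\]
and with the integrability condition recalled in the appendix. We assume that
\begin{equation}\label{GF}
\begin{gathered}
g,d\in C(\R_+),\qquad g\text{ is non-increasing},\qquad g(0)\ge0,\qquad d\ge0,\\
\beta\in\cP([0,1]),\qquad m=\int_0^1r\,\beta({\rm d}r)<1.
\end{gathered}
\end{equation}
The processes $X^x$ are built as before, except that the third coordinate $r$ of an atom has law $\beta$ and the jump is $x\to rx$. They are defined for all times because $X^x_t\le x+g(0)t$. We keep the notation $M=\sup_x\E T_x\in(0,\infty]$.

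Let $\omega:[0,1]\to\R_+$ be continuous, concave and non-decreasing, with $\omega(0)=0$. We consider rates such that, for some $C$,
\begin{equation}\label{mod}
|d(x)-d(y)|\le C\big(d(x)+M^{-1}\big)\,\omega(|x-y|)\qquad\text{for }|x-y|\le1.
\end{equation}
The assumption made in \cite{FP} implies \eqref{mod} with $\omega(h)=h$.

\begin{theorem}\label{t5}
(i) If $\int_0^1\omega(h)\,{\rm d}h/h<\infty$, then under \eqref{GF} and \eqref{mod} there is an admissible non-expanding distance.

(ii) If $\int_0^1\omega(h)\,{\rm d}h/h=\infty$, then for $g(x)=2-x$ and $\beta=\delta_{1/2}$ there is a bounded rate $d$ satisfying \eqref{GF} and \eqref{mod} for which no cost is non-expanding.
\end{theorem}

Part (i) transposes to continuous time an idea of Lasota and Yorke \cite{LY} for iterated function systems; see also \cite{St}. The sequence $(k_j)$ used for (ii) is a device from approximation theory due to Oskolkov \cite{Os}.

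\begin{proof}[Proof of (i)]
As in Section \ref{s3}, $R_0$ is a distance with $\vr_1\le R_0\le1$ and $\E R_0(X^x_t,X^y_t)\le R_0(x,y)$. Only its continuity has to be checked.

Let $h=|x-y|\le1$, and let $\theta$ be the first time at which exactly one process jumps. Let $S_n$ be the jump times of $X^x$, with $S_0=0$, and $r_n$ the corresponding factors. For $t<\theta$ in $[S_n,S_{n+1})$ we have $|X^x_t-X^y_t|\le hr_1\cdots r_n$. Given the past at time $S_n<\infty$, the mean of $\int_{S_n}^{S_{n+1}}(d(X^x_t)+M^{-1})\dd t$ is at most $2$. By \eqref{mod} and the Jensen inequality,
\[
R_0(x,y)\le h+\PP(\theta<\infty)=h+\E\int_0^\theta|d(X^x_t)-d(X^y_t)|\dd t\le h+2C\sum_{n\ge0}\omega(m^nh).
\]
By the Dini condition the series converges, and its sum tends to $0$ with $h$.
\end{proof}

\begin{proof}[Proof of (ii)]
\emph{The rate.} Put $w_k=\omega(2^{-k})$. Then $w_k$ decreases to $0$ and $\sum w_k=\infty$. By concavity $2^kw_k$ is non-decreasing, and it is unbounded since the series diverges. Let $k_0=0$, and let $k_{j+1}$ be the least $k$ such that
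\[
w_k\le\tfrac12w_{k_j}\qquad\text{and}\qquad2^kw_k\ge2\cdot2^{k_j}w_{k_j}.
\]
Let $k_j\le n<k_{j+1}$. One of the two conditions fails for $k=k_{j+1}-1$. If it is the first, then $w_n\le w_{k_j}\le4w_{k_{j+1}}$. If it is the second, then $w_n\le2\cdot2^{k_j-n}w_{k_j}$. So, for all $n$,
\begin{equation}\label{osk}
w_n\le4\max_jw_{k_j}\min(1,2^{k_j-n}).
\end{equation}
We define
\[
W(x)=\sum_{j\ge0}w_{k_j}\cos(2^{k_j+2}\pi x),\qquad d(x)=\min\big(1,4(x-1)_+\big)\,\big(1+\|W\|_\infty+W(x)\big).
\]
For $0<h\le1$,
\[
|W(x+h)-W(x)|\le4\pi\sum_jw_{k_j}\min(1,2^{k_j}h)\le16\pi\,\omega(h).
\]
Indeed, the terms with $2^{k_j}h\ge1$ and those with $2^{k_j}h<1$ are each dominated by a geometric series of ratio $1/2$ and first term $\omega(h)$. The rate $d$ is bounded, vanishes on $[0,1]$ and is at least $1$ on $[5/4,\infty)$. Since $\Phi_tx=2-(2-x)e^{-t}$, we have $M<\infty$. As $h\omega(1)\le\omega(h)$, \eqref{mod} holds.

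The function $W$ has period $1/2$. Bounding an $L^1$ norm from below by one Fourier coefficient, we get for every $j$
\[
\Omega(h):=\int_{5/4}^{7/4}|d(x+h)-d(x)|\dd x\ge\tfrac12\,w_{k_j}\,|\sin(2^{k_j+1}\pi h)| .
\]
There is $c_0>0$ such that $\int_{v/2}^v|\sin2\pi s|\,{\rm d}s/s\ge c_0\min(1,v)$ for all $v>0$. By \eqref{osk}, the integral of $\Omega(h)/h$ over $[2^{-n-1},2^{-n}]$ is thus at least $c_0w_n/8$. Hence
\begin{equation}\label{div}
\int_0^\delta\Omega(h)\,\frac{{\rm d}h}h=\infty\qquad\text{for all }\delta>0.
\end{equation}

\emph{A differential inequality.} Suppose that a cost $\vr$ is non-expanding. Let $c>0$ be its minimum over the pairs in $[1/2,2]^2$ with $|x-y|\ge1/4$. Choose $h_0\in(0,1/4]$ such that $\vr\le c/2$ on
\[
\Gamma=\{(x,y):0\le x\le y\le2,\ y-x\le h_0\}.
\]
This set is invariant under the flow and under halving. Let $(x,y)\in\Gamma$. If $d(x)>0$, then $x>1$ and $\vr(x/2,y)\ge c$. If $d(y)>0$, then $y>1$ and $\vr(x,y/2)\ge c$.

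The solution starting from $\delta_x$ is supported in $[0,2]$. Up to $o(t)$ in total variation, it has mass $1-td(x)$ at $\Phi_tx$ and mass $td(x)$ within $O(t)$ of $x/2$. The same holds for $y$. A coupling of these two approximations gives a mass $t\alpha$, with $0\le\alpha\le\min(d(x),d(y))$, to the pairs in which both points have jumped. Uniformly over couplings, its cost is $\vr(\Phi_tx,\Phi_ty)+t\Delta+o(t)$, where
\begin{align*}
\Delta={}&d(x)\big[\vr(\tfrac x2,\tfrac y2)-\vr(x,y)\big]\\
&+(d(x)-\alpha)\big[\vr(\tfrac x2,y)-\vr(\tfrac x2,\tfrac y2)\big]+(d(y)-\alpha)\big[\vr(x,\tfrac y2)-\vr(x,y)\big].
\end{align*}
The second line is at least $\frac c2(d(x)+d(y)-2\alpha)\ge\frac c2|d(x)-d(y)|$. Non-expansion therefore implies
\begin{equation}\label{dini}
D\vr(x,y)+d(x)\big[\vr(\tfrac x2,\tfrac y2)-\vr(x,y)\big]+\frac c2\,|d(x)-d(y)|\le0\qquad\text{on }\Gamma.
\end{equation}

\emph{The contradiction.} For $0<h\le h_0$ set $F(h)=\vr(1,1+h)$, $x_t=2-e^{-t}$ and $y_t=x_t+he^{-t}$. We multiply \eqref{dini} at $(x_t,y_t)$ by $q_1(t)=\exp(-\int_0^td(x_s)\dd s)$ and integrate:
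\[
F(h)\ge\int_0^\infty q_1(t)\Big[d(x_t)\,\vr(\tfrac{x_t}2,\tfrac{y_t}2)+\frac c2\,|d(y_t)-d(x_t)|\Big]\dd t .
\]
The flow carries $(x_t/2,y_t/2)$ to $(1,1+h/\kappa_t)$, where $\kappa_t=1+2e^t$. On the way the first coordinate stays in $[0,1]$, so $D\vr\le0$ by \eqref{dini}. Thus $\vr(x_t/2,y_t/2)\ge F(h/\kappa_t)$. Since $\int_0^\infty q_1(t)d(x_t)\dd t=1$, we obtain
\[
\frac c2\int_0^\infty q_1(t)\,|d(x_t+he^{-t})-d(x_t)|\dd t\le\int_0^\infty q_1(t)\,d(x_t)\big[F(h)-F(h/\kappa_t)\big]\dd t .
\]
Because $0\le F\le c/2$, we have $\int_\eta^{h_0}[F(h)-F(h/\kappa)]\,{\rm d}h/h\le\frac c2\log\kappa$ for $\kappa\geq1$ and $0<\eta<h_0$. Integrating and letting $\eta\to0$ gives
\[
\int_0^\infty q_1(t)\int_0^{h_0e^{-t}}|d(x_t+h)-d(x_t)|\,\frac{{\rm d}h}h\dd t\le\int_0^\infty q_1(t)\,d(x_t)\log\kappa_t\dd t<\infty .
\]
We keep only the times with $x_t\in[5/4,7/4]$, for which $e^{-t}\ge1/4$ and $q_1$ is bounded below. This gives $\int_0^{h_0/4}\Omega(h)\,{\rm d}h/h<\infty$, contradicting \eqref{div}.
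\end{proof}

\appendix
\section{Uniqueness of measure solutions}

We treat both equations at once. Let $Q(x,\cdot)$ be $b$ for renewal, and the law of $rx$ under $\beta$ for growth-fragmentation. Let $G_s=\int d(x)Q(x,\cdot)\,u_s({\rm d}x)$ be the gain term. Solutions are required to satisfy $\int_0^tG_s([0,A])\dd s<\infty$ for all $t$ and $A$, which in both cases is equivalent to the integrability condition of \cite{FP}. The proof localizes the duality argument given there for $g\in C^1_b$.

\begin{lemma}\label{uniq}
Assume \eqref{A}, \eqref{W1} and \eqref{W2} for renewal, or \eqref{GF} for growth-fragmentation. For each $u_0\in\cP(\R_+)$, the law of the process $X_t$ with initial law $u_0$ is the unique solution.
\end{lemma}

\begin{proof}
For this law, $\int_0^tG_s([0,A])\dd s$ is the mean number of jumps into $[0,A]$ before time $t$. We saw that it is finite for renewal. For growth-fragmentation it is at most $1+t\max_{[0,A+g(0)t]}d$. The weak formulation is then the Dynkin formula.

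Let $u$ be any solution. Set $S_t\vp(x)=q_x(t)\vp(\Phi_tx)$ for $t<\zeta(x)$, and $S_t\vp(x)=0$ otherwise. We claim that, for smooth compactly supported $\vp\ge0$,
\begin{equation}\label{duh}
u_t(\vp)\ge u_0(S_t\vp)+\int_0^tG_s(S_{t-s}\vp)\dd s .
\end{equation}
Take $R$ such that $\vp=0$ on $[R,\infty)$. Let $\chi$ be smooth and non-increasing, equal to $1$ on $[0,R]$ and to $0$ on $[R+1,\infty)$. Let $\tilde g,\tilde d\in C(\R)$ coincide with $g,d$ on $[0,R+1]$ and be constant on either side, and let $\tilde S$ be the corresponding operator. Let $g_\e$ and $d_\eta$ be mollifications of $\tilde g$ and $\tilde d$, and solve by characteristics
\[
\partial_s\psi+g_\e\,\partial_x\psi=d_\eta\,\psi,\qquad\psi(t,\cdot)=\vp .
\]
By \eqref{W1}, $g_\e'$ is bounded above uniformly in $\e$. So for fixed $\eta$, $\partial_x\psi$ is bounded uniformly in $\e$. The test function $\chi\psi$ gives
\[
u_t(\vp)=u_0(\chi\psi(0,\cdot))+\int_0^t\Big[G_s(\chi\psi)+u_s\big(g\chi'\psi+\chi(g-g_\e)\partial_x\psi+\chi(d_\eta-d)\psi\big)\Big]\dd s .
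\]
Letting $\e\to0$ and then $\eta\to0$, we find
\[
u_t(\vp)=u_0(\chi\tilde S_t\vp)+\int_0^t\Big[G_s(\chi\tilde S_{t-s}\vp)+u_s(g\chi'\tilde S_{t-s}\vp)\Big]\dd s .
\]
The last term is non-negative. Indeed, $g\chi'<0$ only at points $x>R$ with $g(x)>0$, and the characteristic from such a point never enters the support of $\vp$. Since characteristics are monotone, $\tilde S_s\vp=S_s\vp$ on $[0,R]$. Keeping only the contribution of $[0,R]$ and letting $R\to\infty$ proves \eqref{duh}.

Let $v^n_t$ be the law of $X_t$ restricted to the event that there are at most $n$ jumps in $[0,t]$. Then $v^0_t(\vp)=u_0(S_t\vp)$. Decomposing at the last jump, $v^{n+1}_t(\vp)$ is the right-hand side of \eqref{duh} with the gain term computed from $v^n$. By induction, $u_t\ge v^n_t$ for all $n$. So $u_t$ dominates the law of $X_t$. Both are probability measures, so they are equal.
\end{proof}

\end{document}
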